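\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ftt}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Kl}{\mathcal K}
\newcommand{\Tl}{\mathcal T}
\newcommand{\Ql}{\mathcal Q}
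\newcommand{\Ml}{\mathcal M}
\newcommand{\Bl}{\mathcal B}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\numberwithin{equation}{section}

\begin{document}

\title[Systems of derivative NLS on the torus]
{Well-posedness and non-existence for general systems of derivative nonlinear Schr\"odinger equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic Schr\"odinger systems with any number of components, arbitrary masses, and a real analytic nonlinearity depending on the unknown and its gradient. For every such system on $\T^2$, and for every rotation covariant system on $\T^d$ with $d\ge3$, we prove a dichotomy: either the Cauchy problem is locally well-posed in Sobolev spaces, or generic initial data admit no solution. The first case occurs exactly when a non-commutative Mizohata condition holds. In dimension one, the same condition characterizes well-posedness for all periods. For general systems with $d\ge3$, we show that it is necessary but not sufficient.
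\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&\dt u=i\Lambda\Delta u+F(u,\nabla u), && (t,x)\in[0,T]\times\T^d,\\
&u|_{t=0}=\phi,
\end{aligned}
\right.
\end{equation}
where $\T=\R/2\pi\Z$, $u$ is $\C^n$-valued, and $\Lambda$ is a real invertible diagonal matrix. Replacing some components by their complex conjugates, we assume that $\Lambda>0$. The nonlinearity $F(u,p)$, where $p=(p_1,\dots,p_d)\in\C^{n\times d}$, is real analytic and has no constant or linear term. For instance, it may be any polynomial in $u,\nabla u,\cj u,\nabla\cj u$ without such terms.

We first review what is known. For a single linear equation with a first order term $b\cdot\nabla u$, well-posedness in $L^2$ forces the integrals of $\Im b$ along line segments to be bounded. This is the Mizohata condition \cite{Mi85}. Chihara \cite{Chi02} showed that on $\T^d$ it is also sufficient, and he constructed solutions of single semilinear equations under a corresponding assumption on $F$. For single equations in one dimension, Kondo and Okamoto obtained necessary and sufficient conditions for well-posedness, on $\T$ in \cite{KO1} and on $\R$ in \cite{KO2}. They mention in \cite{KO1} an independent result of Tsugawa.

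For systems, the non-existence results that we know concern particular models. Kondo \cite{Ko} treated the Chen--Lee--Liu system on $\T$. For the system of Colin and Colin \cite{CC},
\begin{equation}\label{CC}
\begin{gathered}
(i\dt+\al\Delta)u=-(\nabla\cdot w)v,\qquad
(i\dt+\be\Delta)v=-(\nabla\cdot\cj w)u,\\
(i\dt+\gamma\Delta)w=\nabla(u\cdot\cj v),
\end{gathered}
\end{equation}
well-posedness holds at high regularity when $\be+\gamma\ne0$, and norm inflation occurs on $\T^d$ when $\be+\gamma=0$; see \cite{HKO22,HKO25}. In the latter case Kondo and Okamoto \cite{KO3} recently found small data with no solution. They point out that the scalar gauge transformation does not carry over directly, because it becomes matrix-valued.

Our aim is to decide which systems \eqref{NLS} are well-posed. Let $\Pi_\lambda$ be the eigenprojections of $\Lambda$, and let $F_{p_j}$, $F_{\cj p_j}$ be the matrices of Wirtinger derivatives. For $\xi\in\R^d$, set
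\[
A(u,p;\xi):=\sum_\lambda\frac{i}{2\lambda}\sum_{j=1}^d\xi_j\,\Pi_\lambda F_{p_j}(u,p)\Pi_\lambda .
\]
For a $C^1$ function $\phi$, the \emph{transport} from $x$ to $x+\xi$ is $P_\phi(x,\xi):=P(1)$, where
\[
P'(r)=A\big(\phi(x+r\xi),\nabla\phi(x+r\xi);\xi\big)P(r),\qquad P(0)=I .
\]
Since $A(0,0;\xi)=0$, a compactly supported $\phi$ has a transport along every oriented line. For $\om\in\Sp^{d-1}$, let $S_\om$ be the set of transports of all $\phi\in C_c^\infty(\R^d;\C^n)$ along lines with direction $\om$. Our version of the Mizohata condition is
\begin{equation}\label{M}
\sup\{|g| : g\in S_\om,\ \om\in\Sp^{d-1}\}<\infty. \tag{M}
\end{equation}

A \emph{symmetrizer} is a smooth function $H(u,\om)$ on $\C^n\times\Sp^{d-1}$, with values in the positive definite Hermitian matrices commuting with $\Lambda$, such that
\begin{equation}\label{sym}
d_uH(u,\om)[p\om]+H(u,\om)A(u,p;\om)+A(u,p;\om)^*H(u,\om)=0
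\end{equation}
for all $u,p,\om$. Here $d_u$ is the real differential. We call \eqref{NLS} \emph{rotation covariant} if there is a unitary representation $\rho$ of $SO(d)$ on $\C^n$, commuting with $\Lambda$, such that
\[
F(\rho(R)u,\rho(R)pR^{-1})=\rho(R)F(u,p).
\]
Systems built invariantly from scalar, vector and tensor fields, such as \eqref{CC}, are of this type.

By a solution we mean a distributional solution in $C([0,T];H^s)$ for some $T>0$. Local well-posedness means existence for a time depending on $\|\phi\|_{H^s}$, uniqueness, and continuity of the solution map. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $d=2$, or that $d\ge3$ and \eqref{NLS} is rotation covariant. For $s>\frac d2+2$, the following are equivalent.
\begin{enumerate}
\item[(i)] The problem \eqref{NLS} is locally well-posed in $H^s(\T^d)$.
\item[(ii)] The set of data which admit a solution is not meager in $H^s(\T^d)$.
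\item[(iii)] The condition \eqref{M} holds.
\item[(iv)] There exists a symmetrizer.
\end{enumerate}
\end{theorem}

Two of the implications need no symmetry, but the theorem as a whole is false without it when $d\ge3$.

\begin{theorem}\label{thm:gen}
\begin{enumerate}
\item[(a)] Let $d\ge1$ and $s>\frac d2+2$. If there is a symmetrizer, then \eqref{NLS} is locally well-posed in $H^s$ on every flat torus.
\item[(b)] Let $d\ge2$ and $s>\frac d2+1$. If \eqref{M} fails, then the data which admit a solution form a meager subset of $H^s(\T^d)$.
\item[(c)] Let $d\ge3$. There is a quadratic system which satisfies \eqref{M} and, for every $s>\frac d2+1$, has data in $H^s(\T^d)$ admitting no solution.
\end{enumerate}
\end{theorem}

In dimension one, we allow the period to vary.

\begin{theorem}\label{thm:1d}
Let $d=1$. If \eqref{M} holds, then there is a symmetrizer, and \eqref{NLS} is locally well-posed in $H^s(\R/L\Z)$ for all $L>0$ and $s>\frac52$. If \eqref{M} fails and $s>\frac32$, then for every large $L$ there are data in $H^s(\R/L\Z)$ admitting no solution.
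\end{theorem}

We do not obtain a criterion for one fixed circle, nor for general systems with $d\ge3$, where a gap remains between (a) and (b). We have not tried to lower $s$.

We give two examples. Consider \eqref{CC} with $\be+\gamma=0$, say $\be>0$, in the variables $(u,v,\cj w)$. Take $u=(f,0,\dots,0)$ with $f$ real, and $v=w=0$. The transport along the $x_1$-axis multiplies $v_1-\cj w_1$ by $\exp(\frac1{2\be}\int f\,dx_1)$, so \eqref{M} fails. For $d\ge2$, the periodic result of \cite{KO3} is thus contained in Theorem \ref{thm:gen}\,(b).

The second example is the Schr\"odinger map equation in a holomorphic chart. Local solvability for K\"ahler targets is due to Ding and Wang \cite{DW}. We obtain a converse.

\begin{corollary}
Let $\Gamma(u):\C^n\times\C^n\to\C^n$ be symmetric, complex bilinear, and real analytic in $u$. Let $d\ge2$ and $s>\frac d2+2$. The equation
\[
\dt u=i\Big(\Delta u+\sum_{j=1}^d\Gamma(u)(\pd_ju,\pd_ju)\Big)
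\]
is locally well-posed in $H^s(\T^d)$ if and only if $\Gamma$ is the Levi-Civita connection of a K\"ahler metric on $\C^n$. Otherwise generic data admit no solution.
\end{corollary}

Indeed, this equation is rotation covariant and $A=-\Gamma(u)(p\xi,\cdot)$. Thus \eqref{sym} says that the Hermitian metric $H(\cdot,\om)$ is parallel for the torsion-free complex connection $\Gamma$.

Let us describe the proof. A matrix gauge transformation places all transports with direction $\om$ in a connected Lie group $G_\om$. Under \eqref{M}, averaging over this group gives a symmetrizer, and the energy method applies. In the other direction, wave packets show that (ii) bounds the transports of all data in some ball of $H^s$.

The main difficulty is to pass from this ball to a bound on the whole group. A non-compact group may contain an open set of matrices with bounded powers, as $SU(1,1)$ does. Hence one closed line need not reveal any instability. We tilt the line slightly, so that it closes only after many turns. We then show that the monodromy along the long line can be brought into resonance with any prescribed root of $G_\om$, by a small change of the datum. At the resonance, a further small perturbation accumulates into a full one-parameter subgroup, which must therefore be bounded. These subgroups control $G_\om$, uniformly in $\om$.

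Several tools come from earlier work. Testing against wave packets goes back to \cite{Mi85}; see also \cite{JO,KO3}. Its combination with Baire's theorem, and the removal of non-resonant terms by time integration, follow \cite{KO2}. Section \ref{sec:wp} uses the block diagonalization and parabolic regularization of \cite{Chi95,Chi02}. Lemma \ref{lem:sub} is an accessibility statement of a kind familiar in control theory \cite{So}, and Step 3 in Section \ref{sec:torus} is a version of the iteration used in adiabatic theory \cite{Ne}. The matrix \eqref{Bxi} is taken from M\'etivier \cite{Me14}. For the related problem of perturbing $SL(2,\R)$ cocycles, see \cite{Av}.

\subsection{Notation}
We write $X\les Y$ for $X\le CY$, and $|\cdot|$ for the operator norm of a matrix. Lie subgroups of $GL_n(\C)$ are real, need not be closed, and carry their Lie group topology. The abstract complexification of a Lie algebra $\fg$ is $\fg_\C$, and $\Re X$, $\cj X$ refer to it when $X\in\fg_\C$.

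We use the following facts on paradifferential operators $T_a$; see \cite[Chapters 5 and 6]{Me08}. If $a(x,\xi)$ is smooth of order $m$ in $\xi$ and bounded in $x$, then $T_a:H^{\s+m}\to H^\s$ for all $\s$. Also $T_a\pd_j=T_{i\xi_ja}$ and $[\pd_j,T_a]=T_{\pd_ja}$. If the symbols are $C^{0,\dl}$ in $x$, $0<\dl\le1$, then $T_aT_b-T_{ab}$ and $T_a^*-T_{a^*}$ gain $\dl$ derivatives over $T_{ab}$ and $T_a$. For a function $b\in C^{0,\dl}$, the operator $b-T_b$ maps $H^{-\dl/2}$ to $L^2$, and it maps $H^{-1}$ to $L^2$ if $\dl=1$. Homogeneous symbols are cut off near $\xi=0$.

Set $U=(u,\cj u)$, $\bL=\diag(\Lambda,-\Lambda)$, and
\[
\bB=\sum_{j=1}^d\xi_j
\begin{pmatrix}F_{p_j}&F_{\cj p_j}\\ \cj{F_{\cj p_j}}&\cj{F_{p_j}}\end{pmatrix}(u,\nabla u).
\]
For $s>\frac d2+1$, Bony's paralinearization theorem turns \eqref{NLS} into
\begin{equation}\label{para}
\begin{gathered}
\dt U=i\bL\Delta U+T_{i\bB}U+T_{\mathbf C}U+\mathbf R,\\
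\|\mathbf C\|_{L^\infty}+\|\mathbf R\|_{H^{2s-2-d/2}}\le C(\|u\|_{H^s}).
\end{gathered}
\end{equation}

\section{The holonomy group}

\subsection{Gauge transformation}
Fix $\kappa\in C^\infty(\R)$ with $\kappa(r)=0$ for $r\le0$ and $\kappa(1)=1$. Let $\Theta(u,\om)$ be the transport from $0$ to $\om$ of the function $x\mapsto\kappa(x\cdot\om)u$. It is analytic in $(u,\om)$, commutes with $\Lambda$, and satisfies $\Theta(0,\om)=I$. Define
\[
K(u,p;\om):=\Theta^{-1}\big(A(u,p;\om)\Theta-d_u\Theta[p\om]\big)
\]
and, for $r\ge0$,
\[
\wt P_\phi(x,r\om):=\Theta(\phi(x+r\om),\om)^{-1}P_\phi(x,r\om)\Theta(\phi(x),\om).
\]
Then $\pd_r\wt P=K\wt P$ and $K(0,0;\om)=0$. Let $\fg_\om$ be the real Lie algebra generated by all $K(u,p;\om)$, and let $G_\om$ be the corresponding connected Lie subgroup. We have $\wt P_\phi(x,r\om)\in G_\om$ and $S_\om\subset G_\om$. Adding functions with distant supports shows that $S_\om$ is a semigroup. Moreover, $S_{-\om}=S_\om^{-1}$.

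\begin{lemma}\label{lem:sub}
For each $\om$ there is a real analytic function $D\not\equiv0$ on a finite order jet space with the following property. Let $\phi$ be smooth, and suppose that $D$ does not vanish on the jet of $\phi$ at an interior point $x_*$ of the segment $[x,x+r\om]$. Then $\phi\mapsto\wt P_\phi(x,r\om)\in G_\om$ is a submersion with respect to variations supported in any neighborhood of $x_*$. In particular, $S_\om$ has interior points in $G_\om$.
\end{lemma}

\begin{proof}
Along a line, write $\phi=u(r)$ and $\nabla\phi=u'(r)\om^{\mathsf T}+q(r)$ with $q\om=0$. We call $c=(u,q)$ the profile. Every smooth profile occurs. If $\dl u$ vanishes at the end points, integration by parts gives
\begin{equation}\label{var}
\wt P^{-1}\dl\wt P=\int\Ad\wt P(r)^{-1}\dl K\,dr=\sum_k\int X_k(r)\dl c_k(r)\,dr .
\end{equation}
Here $c_k$ are real coordinates of $c$, and $X_k=\Ad\wt P(r)^{-1}R_k$, where $R_k\in\fg_\om$ is an analytic function of $(c,c',c'')$.

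For compactly supported $c$, start $\wt P$ at $r=-\infty$. Let $g_c=\wt P(+\infty)$, and let $V(c)$ be the span of all $X_k(r)$. Thus $V(c)$ is the set of all $g_c^{-1}\dl g_c$. If $c*\tilde c$ denotes $c$ followed by a distant translate of $\tilde c$, then
\[
V(c*\tilde c)=V(c)+\Ad g_c^{-1}V(\tilde c).
\]
Choose $c$ such that $V:=V(c)$ has maximal dimension. Considering $c*c$, $c*\tilde c$ and $\tilde c*c$ in turn, we find that $\Ad g_c$ preserves $V$, that $V(\tilde c)\subset V$, and that $\Ad g_{\tilde c}$ preserves $V$, for every $\tilde c$. Differentiating the last statement at $\tilde c=c$ gives $[V,V]\subset V$.

Given $\tilde c=(u,q)$ and $b\in\R$, interpolate linearly on $(-\infty,b]$ between $\tilde c$ and the profile $(\kappa(r-b+1)u(b),0)$. The latter has $\wt P(b)=I$. By \eqref{var}, the matrix $\wt P(b)$ of $\tilde c$ lies in the connected group with Lie algebra $V$. Differentiating in $b$, we see that all values of $K$ lie in $V$. Hence $V=\fg_\om$.

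Approximate $c$ in $C^2$, on a large interval, by a polynomial profile. Its functions $X_k$ still span $\fg_\om$. Since they are analytic, finitely many of their derivatives at one point also span $\fg_\om$. We have $\pd_r^mX_k=\Ad\wt P^{-1}R_{k,m}$, where $R_{k,m}$ is an analytic function of the jet. We take for $D$ the sum of the squares of the minors of order $\dim\fg_\om$ of these finitely many $R_{k,m}$, and $D=1$ if $\fg_\om=0$.
\end{proof}

\begin{proposition}\label{prop:sym}
If there is a symmetrizer, then \eqref{M} holds. The converse is true if $d\le2$ or if \eqref{NLS} is rotation covariant.
\end{proposition}

Theorem \ref{thm:main} follows from this proposition and Theorem \ref{thm:gen}\,(a), (b).

\begin{proof}
By \eqref{sym}, $P^*H(\phi,\om)P$ is constant along a line. Thus $S_\om$ preserves the form $H(0,\om)$, which gives \eqref{M}.

Assume \eqref{M}. The closure of $S_\om$ is a compact subsemigroup of $GL_n(\C)$, hence a compact group. By Lemma \ref{lem:sub}, it contains $G_\om$. Let $H_\om$ be the Haar average of $g^*g$ over this group. Then $C^{-1}\le H_\om\le C$, and $H_\om$ belongs to the real vector space
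\[
\mathcal H_\om:=\{H=H^*: [H,\Lambda]=0,\ HK+K^*H=0\text{ for all }(u,p)\}.
\]
If $\om\mapsto H'_\om\in\mathcal H_\om$ is smooth and positive definite, then $(\Theta^{-1})^*H'_\om\Theta^{-1}$ is a symmetrizer. For $d=1$, we take $H'=H$. We do the same in the covariant case, where $S_{R\om}=\rho(R)S_\om\rho(R)^{-1}$, so that $H_{R\om}=\rho(R)H_\om\rho(R)^{-1}$ is smooth.

Let $d=2$. Choose $\om_1$ minimizing $\dim\mathcal H_\om$, and finitely many pairs $(u,p)$ whose equations define $\mathcal H_{\om_1}$. These equations form a linear system $\mathcal E(\om)H=0$ which is analytic in $\om\in\Sp^1$. Outside a finite set, its kernel has dimension at most $\dim\mathcal H_{\om_1}$, and therefore equals $\mathcal H_\om$. By Rellich's theorem for the analytic symmetric family $\mathcal E^*\mathcal E$, these kernels extend to an analytic vector bundle over the whole circle. By continuity, each fiber is contained in $\mathcal H_\om$ and contains a limit point of the matrices $H_{\om'}$ as $\om'\to\om$. This limit point is positive definite. Thus there are positive definite local sections, and a partition of unity gives $H'$.
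\end{proof}

\subsection{Elliptic elements}\label{sec:ell}
Let $G\subset GL_n(\C)$ be any connected Lie subgroup, with Lie algebra $\fg$. Call $g\in G$ \emph{elliptic} if $\{g^j:j\in\Z\}$ is bounded, and let $\Ol$ be the interior in $G$ of the set of elliptic elements. For $g\in\Ol$ we have
\[
\fg=\fz(g)\oplus\fm(g),\qquad \fz(g):=\ker(\Ad g-1),\quad \fm(g):=\ran(\Ad g-1).
\]
For $Z\in\fz(g)$, the identity
\begin{equation}\label{cent}
e^{jZ}=g^{-j}(ge^Z)^j,
\end{equation}
applied to small multiples of $Z$, shows that $e^{\R Z}$ is bounded. Hence the invariant form $b(X,Y):=\Re\tr(XY)$ is negative definite on $\fz(g)$, and $\fz(g)$ is a compact Lie algebra. The map
\begin{equation}\label{chart}
\fm(g)\times\fz(g)\ni(Y,Z)\mapsto e^Yge^Ze^{-Y}
\end{equation}
is a chart near $g$. For small $Z$, the algebra $\fz(ge^Z)$ is the centralizer of $Z$ in $\fz(g)$.

We call $g\in\Ol$ \emph{regular} if $\fz(g)$ is abelian. In a compact Lie algebra, the elements with non-abelian centralizer form an algebraic set of codimension at least three. Therefore the regular elements form an open set, whose complement in $\Ol$ is a countable union of submanifolds of codimension at least three.

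Let $g$ be regular and $\ftt=\fz(g)$. The group $\exp\ftt$ is bounded, and
\[
\fg_\C=\ftt_\C\oplus\bigoplus_{\al\ne0}\fg^\al,\qquad \ad Z=i\al(Z)\ \text{ on }\fg^\al\quad(Z\in\ftt).
\]
The nonzero real forms $\al$ which occur are called roots. To see that the zero weight space is no larger than $\ftt_\C$, note that an eigenvalue of $\Ad g$ on it is an eigenvalue of $\Ad g'$ for all $g'$ in the chart \eqref{chart}. By analyticity this holds for $g'=I$, so the eigenvalue is $1$.

\begin{lemma}\label{lem:bdd}
Let $g$ be regular, and let $|e^Z|\le C_1$ for all $Z\in\ftt$. Suppose that each root space contains some $X\ne0$ with $|e^{\s\Re X}|\le C_1$ for all $\s\in\R$. Then $G$ is bounded by a constant depending only on $C_1$ and $n$.
\end{lemma}

\begin{proof}
Extend $b$ bilinearly to $\fg_\C$, and define $Z_\al\in\ftt$ by $b(Z_\al,\cdot)=\al$ on $\ftt$. For the given $X\in\fg^\al$, we have $b(X,\cj X)=2b(\Re X,\Re X)<0$. By invariance,
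\[
[X',\cj X]=i\,b(X',\cj X)Z_\al\qquad(X'\in\fg^\al).
\]
As $\al(Z_\al)\ne0$, the elements $X,\cj X,Z_\al$ span a copy of $\mathfrak{sl}_2(\C)$, for which $\fg^\al$ has positive weight. Hence $\ad\cj X$ is injective on $\fg^\al$, and $\fg^\al=\C X$.

It follows that $\fg$ is the $b$-orthogonal sum of $\ftt$ and the planes $\Re\fg^\al$. Since $\exp\ftt$ rotates these planes, $|e^Y|\le C_1^3$ on each summand. The spectral projections of such a $Y$ are averages of unimodular multiples of $e^{\s Y}$, so they obey the same bound. Thus $b$ is negative definite, and $|Y|^2\le-C(C_1,n)b(Y,Y)$, first on each summand and then on $\fg$.

Consequently $G$ is the product of its connected center, which lies in $\exp\ftt$, and a compact connected semisimple group. Up to conjugation, $GL_n(\C)$ has only finitely many subgroups of the latter kind. Their diameters for the metric $-b$ are thus bounded in terms of $n$, and each of their elements is $e^Y$ with $-b(Y,Y)\le C(n)$. This proves the lemma.
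\end{proof}

The next lemma shows that the roots are not permuted along a contractible loop.

\begin{lemma}\label{lem:loop}
Let $M:\R/\Z\to\Ol$ be a smooth loop of regular elements which is contractible in $G$. Set $g=M(0)$ and $\ftt=\fz(g)$. There are continuous maps $Q:[0,1]\to G$ and $\zeta:[0,1]\to\ftt$ with $Q(0)=I$, $\zeta(0)=0$, and
\[
M(y)=Q(y)ge^{\zeta(y)}Q(y)^{-1},\qquad \fz(M(y))=\Ad Q(y)\ftt .
\]
For each $Z\in\ftt$, the function $Z(y):=\Ad Q(y)Z$ is smooth on $\R/\Z$.
\end{lemma}

\begin{proof}
We obtain $Q$ and $\zeta$ by passing through finitely many charts \eqref{chart}. In each chart, $e^{-\ad Y(y)}Z(y)$ lies in a fixed abelian diagonalizable algebra and has constant spectrum, so it is constant. Hence $Z(y)$ is smooth, and it remains to show that $Q(1)$ commutes with $\ftt$.

Let $\widehat G$ be the closure of $G$ in $GL_n(\C)$. It normalizes $\fg$ and, by density, acts trivially on $\widehat\fg/\fg$. So $[\widehat\fg,\widehat\fg]\subset\fg$. Let $\Kl$ be a maximal compact subgroup of $\widehat G$ containing $g$ and $\exp\ftt$. By the structure theorem \cite[Chapter XV]{Ho}, $\Kl$ is connected, and there are $\Ad\Kl$-invariant subspaces $\mathfrak p_j\subset\widehat\fg$ such that
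\[
\mathfrak p_1\times\dots\times\mathfrak p_l\times\Kl\ni(X_1,\dots,X_l,k)\mapsto e^{X_1}\cdots e^{X_l}k\in\widehat G
\]
is a diffeomorphism. Let $X_j(y),k(y)$ be the coordinates of $Q(y)$.

For $a\in g\exp\ftt$, we have $aQ(1)=Q(1)a'$ with $a'\in g\exp\ftt\subset\Kl$. Uniqueness of the coordinates shows that each $X_j(1)$ commutes with $g$ and $\ftt$. Replacing $X_j$ by $\s X_j$, $0\le\s\le1$, thus deforms $M$ through closed loops into $k(y)ge^{\zeta(y)}k(y)^{-1}$. This loop is contractible in $\widehat G$, hence in $\Kl$.

The centralizer $\mathfrak c$ of $ge^{\zeta(y)}$ in the Lie algebra of $\Kl$ satisfies $[\mathfrak c,\mathfrak c]\subset\mathfrak c\cap\fg\subset\ftt$. Being compact and solvable, it is abelian. So the loop lies in the regular set $\Kl_{\rm reg}$, and the identity component $\Tl$ of the centralizer of $g$ in $\Kl$ is a maximal torus containing $g\exp\ftt$. Now $\Kl\setminus\Kl_{\rm reg}$ has codimension at least three, and conjugation defines a covering $\Kl/\Tl\times\Tl_{\rm reg}\to\Kl_{\rm reg}$; see \cite[Chapter V]{BtD}. Our loop is therefore contractible in $\Kl_{\rm reg}$, and its lift $(k(y)\Tl,ge^{\zeta(y)})$ is closed. Hence $k(1)\in\Tl$, and $Q(1)$ commutes with $\ftt$.
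\end{proof}

\section{Well-posedness}\label{sec:wp}

In this section we assume that there is a symmetrizer $H$, and we prove Theorem \ref{thm:gen}\,(a).

\begin{lemma}\label{lem:lin}
Let $0\le\eps\le1$, and let $u\in C([0,T];C^2)\cap C^1([0,T];C^0)$ satisfy
\[
\|u(t)\|_{C^1}\le R_1,\qquad \|u(t)\|_{C^2}+\|\dt u(t)\|_{L^\infty}\le R_2 .
\]
If $W\in C([0,T];H^2)$ solves $\dt W=(\eps+i\bL)\Delta W+T_{i\bB}W+f$, then
\[
\|W(t)\|_{L^2}\le C(R_1)e^{C(R_2)t}\Big(\|W(0)\|_{L^2}+\int_0^t\|f\|_{L^2}\,dt'\Big).
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $u$ is smooth. Write $\bB=\bB_0+\bB_1$, where $\bB_0$ is block diagonal and $\bB_1$ is block off-diagonal with respect to the eigenspaces of $\bL$. Then $i\bB_0=2\bL\diag(A,\cj A)$. By \eqref{sym}, the symbol $h_0:=\diag(H,\cj H)(u,\xi/|\xi|)$ satisfies
\[
2\bL\,\xi\cdot\nabla_xh_0+i(h_0\bB_0-\bB_0^*h_0)=0 .
\]
Define an off-diagonal symbol $h_1$ of order $-1$ by
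\[
|\xi|^2[\bL,h_1]=\bB_1^*h_0-h_0\bB_1,
\]
and set $h=h_0+h_1$. Comparing $T_{h_0}$ with $T_{\sqrt{h_0}}^*T_{\sqrt{h_0}}$, we find a constant $C$ such that
\begin{equation}\label{en}
E(W):=\Re(T_hW,W)_{L^2}+C\|W\|_{H^{-1/2}}^2\sim\|W\|_{L^2}^2,
\end{equation}
with all constants depending only on $R_1$.

The operator $T_h\,i\bL\Delta-i\bL\Delta\,T_h$ has the symbol
\[
i|\xi|^2[\bL,h_1]+2\bL\,\xi\cdot\nabla_xh-i\bL\Delta_xh .
\]
The operator $T_hT_{i\bB}+T_{i\bB}^*T_h$ has the symbol $i(h_0\bB-\bB^*h_0)$, up to an $L^2$-bounded error. The terms of order one in the sum cancel. The symbols $\Delta_xh_0$, $\dt h_0$ and $\xi\cdot\nabla_xh_1$ have order zero and are bounded in $x$. Since $h_1$ is a smooth function of $(u,\nabla u,\xi)$, both $\Delta_xh_1$ and $\dt h_1$ have the form $a_0+\sum_j\pd_ja_j$, with $a_j$ of order $-1$ and bounded in $x$. They too give $L^2$-bounded operators.

Finally, by integration by parts and \eqref{en}, the viscosity contributes to $\frac d{dt}E$ at most
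\[
\eps\big(-c\|\nabla W\|_{L^2}^2+C\|W\|_{H^1}\|W\|_{L^2}\big)\le C\|W\|_{L^2}^2 .
\]
Thus $\frac d{dt}E\le C(R_2)E+C(R_1)\|f\|_{L^2}E^{1/2}$, and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}\,(a)]
Add $\eps\Delta u$ to the right-hand side of \eqref{NLS}. A contraction argument gives a solution $u^\eps$, which continues as long as its $H^s$-norm is bounded. Suppose that $\|u^\eps\|_{H^s}\le R$ on $[0,T]$ with $T\le1$. Lemma \ref{lem:lin} applies with $R_2=C(R)$ and, by interpolation, with $R_1=\|\phi\|_{C^1}+C(R)T^{1/2}$.

Let $\Delta_j$ be the Littlewood--Paley projections and $\dl=s-\frac d2-2$. The commutators $[\Delta_j,T_{i\bB}]$ are uniformly bounded on $L^2$ and involve only frequencies of size $2^j$. By \eqref{para},
\begin{align*}
\|\Delta_jU^\eps(t)\|_{L^2}\le{}& C(R_1)e^{C(R)t}\|\Delta_jU^\eps(0)\|_{L^2}\\
&+C(R)\int_0^t\Big(\sum_{|l-j|\les1}\|\Delta_lU^\eps\|_{L^2}+2^{-j(s+\dl)}\Big)dt' .
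\end{align*}
Multiply by $2^{js}m_j$, where $m_0=1$ and $1\le m_{j+1}/m_j\le2^{\dl/2}$, and take the $\ell^2$-norm. With $m_j=1$, a continuity argument gives $R$ and $T$, depending only on a bound for $\|\phi\|_{H^s}$, such that $\|u^\eps\|_{H^s}\le R$ on $[0,T]$.

If $\phi$ ranges over a compact subset of $H^s$, we can choose $m_j\to\infty$ so that the weighted norms of the data are bounded. Gronwall's inequality, applied first to truncations of $m_j$, then gives
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \sup_{\eps,\,\phi,\,t\le T}\ \sum_{j\ge k}2^{2js}\|\Delta_ju^\eps(t)\|_{L^2}^2=0 .
\end{equation}

Let $W$ be the difference of two solutions bounded in $H^s$, with viscosities $\eps,\eps'\ge0$. We use Taylor's formula, the bound for $b-T_b$ with $b$ Lipschitz, and the inequality $\|\nabla W\|_{L^4}^2\les\|W\|_{L^2}\|W\|_{C^2}$. They give
\[
\dt W=i\bL\Delta W+T_{i\bB}W+f,\qquad\|f\|_{L^2}\les\|W\|_{L^2}+\eps+\eps' .
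\]
Hence $\|W(t)\|_{L^2}\les\|W(0)\|_{L^2}+\eps+\eps'$. This proves uniqueness. It also proves convergence of $u^\eps$ and continuous dependence in $C([0,T];L^2)$. By \eqref{tail}, both hold in $C([0,T];H^s)$.
\end{proof}

\section{Non-existence}

Throughout this section, $s>\frac d2+1$. We first derive a condition that every datum admitting a solution must satisfy. It is valid on any flat torus.

Fix an eigenvalue $\lambda$ of $\Lambda$, a point $x_0$, a direction $\om$, and $\chi\in C_c^\infty(\R^d)$ with $\|\chi\|_{L^2}=1$. For large $N$, set $x(t)=x_0+2\lambda Nt\om$, and let $\varphi_N$ be the periodization of
\[
N^{d/8}\chi\big(N^{1/4}(x-x(t))\big)e^{iN\om\cdot x-i\lambda N^2t}.
\]
For every $\s\in\R$, we have $\|\varphi_N\|_{H^\s}\les N^\s$; for $\s<0$ this follows by integration by parts. The same bound with derivatives of $\chi$ in place of $\chi$ gives
\begin{equation}\label{pack}
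\|(\nabla-iN\om)\varphi_N\|_{H^\s}\les N^{\s+\frac14},\qquad
\|(\dt-i\lambda\Delta)\varphi_N\|_{H^\s}\les N^{\s+\frac12}.
\end{equation}
Define $a_N[\phi]:=N^s\int\Pi_\lambda\phi\,\cj{\varphi_N(0)}\,dx\in\C^n$.

\begin{lemma}\label{lem:pack}
Let $R,T>0$. There are $C,c,N_0>0$, independent of $x_0$ and $\om$, with the following property. If \eqref{NLS} has a solution with $\|u(t)\|_{H^s}\le R$ on $[0,T]$, then
\begin{equation}\label{nec}
|P_\phi(x_0,r\om)a_N[\phi]|\le C+Ce^{Cr}N^{-c}
\end{equation}
for $N\ge N_0$ and $0\le r\le\log N$.
\end{lemma}

\begin{proof}
Fix $0<\dl<\min(1,s-\frac d2-1)$, and let $0\le t\le N^{-1/2}$. The vector $\mathbf a(t):=N^s\int U\cj{\varphi_N}\,dx\in\C^{2n}$ is bounded. Let $f(t,x)$ be any coefficient of $\bB$. It is bounded in $C^{0,\dl}$. Since $\dt u$ is bounded in $H^{s-2}$, interpolation gives $\|f(t)-f(0)\|_{L^\infty}\les t^{\dl/2}$. Thus
\[
T_f^*\varphi_N-\cj{f(0,x(t))}\varphi_N
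\]
is $O(N^{-\dl/4})$ in $L^2$. It is $O(N^{2-2s})$ in $H^{2-2s}$, and hence $O(N^{1-s-\dl/8})$ in $H^{1-s}$. From \eqref{para} and \eqref{pack} we obtain
\begin{equation}\label{amp}
\mathbf a'=i(\bL-\lambda)\big(-N^2\mathbf a+O(N^{5/4})\big)+iN\bB_*(t)\mathbf a+O(N^{1-\dl/8}),
\end{equation}
where $\bB_*(t)$ is $\bB$ evaluated for $\phi$ at $(x(t),\om)$.

Write $\mathbf a=a+a^\perp$, where $a$ is the component in $\ker(\bL-\lambda)$. Integrating the other components of \eqref{amp} over an interval of length at most $N^{-5/4}$, we find that the integral of $a^\perp$ is $O(N^{-2})$. On such an interval, $\bB_*$ varies by $O(N^{-\dl/4})$. Summing over these intervals, we get
\[
\Big|N\int_0^t\bB_*a^\perp\,dt'\Big|\les(1+Nt)N^{-\dl/4}.
\]
In the variable $r=2\lambda Nt$, the remaining components of \eqref{amp} therefore read
\[
a(r)=a_N[\phi]+\int_0^rA\,a\,dr'+O\big((1+r)N^{-\dl/8}\big),
\]
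with $A$ evaluated for $\phi$ at $x_0+r'\om$. Since $a$ is bounded, Gronwall's inequality gives \eqref{nec}.
\end{proof}

\subsection{On the torus of dimension at least two}\label{sec:torus}

\begin{proposition}\label{prop:ball}
Let $d\ge2$. Suppose that $P_\phi(x,\xi)$ is bounded uniformly in $x$, $\xi$, and smooth $\phi$ in some open ball $\Bl\subset H^s(\T^d)$. Then \eqref{M} holds.
\end{proposition}

Let us first deduce Theorem \ref{thm:gen}\,(b). Suppose that the data admitting a solution form a non-meager set. Then, for some $R$, those with a solution bounded by $R$ on $[0,1/R]$ are dense in a ball. By continuity, \eqref{nec} holds on the whole ball. Let $\phi$ be smooth and lie in the concentric ball of half the radius, and let $v\in\ran\Pi_\lambda$ be a unit vector. For a fixed small $\eta>0$, we may apply \eqref{nec} to
\[
\phi_N=\phi+\eta N^{-s}\varphi_N(0)v .
\]
As $N\to\infty$, we have $\phi_N\to\phi$ in $C^1$ and $a_N[\phi_N]\to\eta v$. Hence $|P_\phi(x_0,r\om)v|\le C/\eta$ for all $r\ge0$, and Proposition \ref{prop:ball} gives \eqref{M}.

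\begin{proof}[Proof of Proposition \ref{prop:ball}]
All data below are smooth and lie in $\Bl$, so that $|\wt P_\phi^{\pm1}|\le C_0$ for a fixed $C_0$. Nearness of data refers to the $C^\infty$ topology, except in Step 4.

The algebra $\fg_\om$ is spanned by iterated brackets which are smooth in $\om$. Its dimension is thus locally constant on an open dense subset of $\Sp^{d-1}$, over which the $\fg_\om$ form a smooth vector bundle. Fix a rational direction $\om$ in this subset, and write $G=G_\om$, $\fg=\fg_\om$. We show that $G$ is bounded in terms of $C_0$ and $n$. This suffices, because such directions are dense and the transport of a function in $C_c^\infty$ depends continuously on the line.

Choose a basis $k_1,\dots,k_d$ of $2\pi\Z^d$ with $k_1=|k_1|\om$, and write $x=rk_1+yk_2+\cdots$. We absorb the factor $|k_1|$ into $K$. Set
\[
M(y):=\wt P_\phi(yk_2,k_1)\in G,\qquad y\in\R/\Z .
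\]
Replacing $\phi$ by $\s\phi$, $0\le\s\le1$, shows that this loop is contractible.

\smallskip\noindent
\emph{Step 1: there is a datum for which every $M(y)$ is regular.}
By compactness, we can embed any datum in a finite-dimensional family such that, for every $y$, the pair of jets at $(r,y)=(\frac13,y)$ and $(\frac23,y)$ depends submersively on the parameter. The pairs on which the function $D$ of Lemma \ref{lem:sub} vanishes twice form a countable union of submanifolds of codimension at least two. Since $y$ is one-dimensional, almost every parameter gives a datum such that
\begin{equation}\label{good}
\text{for every $y$, we have $D\ne0$ at some point $(r,y)$ with $0<r<1$.}
\end{equation}
This condition is open, and it makes $\phi\mapsto M(y)$ a submersion for every $y$. The powers of $M(y)$ are transports. Hence all elements near $M(y)$ have powers bounded by $C_0$, and $M(y)\in\Ol$. The non-regular part of $\Ol$ has codimension at least three. The same dimension count therefore gives a nearby datum for which every $M(y)$ is regular. This condition is also open.

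We use the notation of Lemma \ref{lem:loop} for this loop, and transfer roots and root spaces to $M(y)$ by $\Ad Q(y)$. By \eqref{cent},
\begin{equation}\label{tbd}
|e^Z|\le C_0^2\qquad(Z\in\ftt).
\end{equation}

\smallskip\noindent
\emph{Step 2: the mean angle of each root can be changed.}
For a root $\al$, choose an eigenvalue $e^{i\vt(0)}$ of $\Ad g$ on $\fg^\al$, with $0<\vt(0)<2\pi$. Set $\vt(y)=\vt(0)+\al(\zeta(y))$. Then $e^{i\vt(y)}$ is an eigenvalue of $\Ad M(y)$ on a root space, so it differs from $1$. Therefore
\begin{equation}\label{mean}
0<\cj\vt:=\int_0^1\vt(y)\,dy<2\pi .
\end{equation}
In the chart \eqref{chart} at $M(y)$, put $f_y(e^YM(y)e^Ze^{-Y})=\vt(y)+\al(Z)$. These functions define $\vt$ and $\cj\vt$ for nearby data. We claim that $\cj\vt$ is not constant on any open set of data.

Let $\ell_y\in\fg^*$ be the left-trivialized differential of $f_y$ at $M(y)$. It equals $\al$ on $\fz(M(y))$ and vanishes on $\fm(M(y))$. At the point $e^YM(y)e^Ze^{-Y}$, the differential is $\ell_y\circ e^{-\ad Y}$. It follows that
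\[
\Ql_y(X,X'):=\pd_\s\pd_{\s'}f_y\big(M(y)e^{\s X}e^{\s'X'}\big)\big|_{\s=\s'=0}=-\ell_y([Y,X']),
\]
where $X=(\Ad M(y)^{-1}-1)Y+Z$ with $Y\in\fm(M(y))$ and $Z\in\fz(M(y))$. Hence, for ideals $\fa,\fa'$ of $\fg$,
\begin{equation}\label{id1}
\Ql_y(\fa,\fa')=0\iff\ell_y([\fa,\fa'])=0 .
\end{equation}
Moreover,
\begin{equation}\label{id2}
\ell_y([\fa,\fa])=0\ \Longrightarrow\ \ell_y([\fa,\fg])=0 .
\end{equation}
To prove \eqref{id2}, it is enough to consider $Z=[Y,X]$, where $Y\in\fa_\C$ and $X$ lie in the root spaces of $\be$ and $-\be$. If $\be(Z)\ne0$, then $X\in\fa_\C$, so $\ell_y(Z)=0$. If $\be(Z)=0$, then $\ad Z=[\ad Y,\ad X]$ commutes with $\ad Y$. It is then nilpotent, and $\al(Z)=0$.

Suppose that $\cj\vt$ is constant near $\phi$. Choose an open rectangle $I\times I'$ in the $(r,y)$-plane, with $I\subset(0,1)$, on which $D\ne0$. Let $\psi_1,\psi_2$ be variations supported over this rectangle, with the $r$-support of $\psi_1$ to the left of that of $\psi_2$. Put $X_j(y)=M^{-1}\dl_{\psi_j}M$. For the datum $\phi+\s_1\psi_1+\s_2\psi_2$, the monodromy factors as $Mm_2(\s_2)m_1(\s_1)$, with $m_j(0)=I$ and $m_j'(0)=X_j$. Thus
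\begin{equation}\label{mix}
\int\Ql_y(X_2(y),X_1(y))\,dy=0 .
\end{equation}

The $X_j$ involve $\pd_y\psi_j$, and we first show that this dependence does not matter. Let $K'(r,y)$ be the differential of $K$ with respect to the variable $\pd_y\phi$, and let $\fa(r,y)$ be the ideal generated by its range. In \eqref{mix}, replace $\psi_j$ by $\nu^{-1}\sin(\nu y)\psi_j$ and let $\nu\to\infty$. Since the $\psi_j$ are arbitrary, we get
\[
\Ql_y\big(\Ad\wt P(r_2)^{-1}\ran K'(r_2,y),\ \Ad\wt P(r_1)^{-1}\ran K'(r_1,y)\big)=0
\]
for $r_1<r_2$ in $I$ and $y\in I'$. Here $\wt P(r)$ is the transport from $(0,y)$ to $(r,y)$.

This identity holds for all nearby data. Apply Lemma \ref{lem:sub} in the three components of $I\setminus\{r_1,r_2\}$. We can then move $(\wt P(r_1),\wt P(r_2))$ through an open subset of $G\times G$, while keeping $M(y)$ and $K'(r_j,y)$ fixed. Hence $\Ql_y(\fa(r_2,y),\fa(r_1,y))=0$. Let $r_2\to r_1$ and use \eqref{id1} and \eqref{id2}. We conclude that, for $r\in I$, the ideal $\fa(r,y)$ lies in both the left and the right kernel of $\Ql_y$.

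Modulo these kernels, multiplying $\psi_1$ by a function of $y$ multiplies $X_1$ by that function. So the integrand in \eqref{mix} vanishes pointwise. By Lemma \ref{lem:sub}, $X_1(y)$ and $X_2(y)$ are arbitrary. Thus $\Ql_y=0$, and $\ell_y([\fg,\fg])=0$. The form $\ell=\ell_y$ is then $\Ad G$-invariant, so it is the same for all $y$ and all nearby data.

Now consider the data $\s\phi$. The function $\mu(\s,y):=\int_0^1\ell(K)\,dr$ is analytic in $\s\in\R$ and vanishes at $\s=0$. Near $\s=1$, we have $\pd_\s\vt=\ell(M^{-1}\pd_\s M)=\pd_\s\mu$, so $\vt=\mu(\s,y)+c(y)$. By analyticity, $e^{i(\mu+c)}$ is an eigenvalue of $\Ad M(y)$ for every $\s$. Taking $\s=0$, we see that $c(y)$ is a constant in $2\pi\Z$. Finally, $\int_0^1\mu\,dy$ is constant near $\s=1$, hence identically zero. This gives $\cj\vt\in2\pi\Z$, contrary to \eqref{mean}. The claim is proved.

After finitely many small changes of $\phi$, we may therefore assume the following. For each root $\al$ there is a smooth $\psi$ such that
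\begin{equation}\label{tune}
\pd_\tau\cj\vt(\phi+\tau\psi)|_{\tau=0}\ne0 .
\end{equation}
We fix $\phi$, $\al$ and $\psi$. The implicit constants below may depend on them.

\smallskip\noindent
\emph{Step 3: an almost invariant root bundle over tilted lines.}
For small $z=(\ta,\tau)$, set
\[
M_z(y):=\wt P_{\phi+\tau\psi}(yk_2,k_1+\ta k_2).
\]
This transport leads from $(0,y)$ to $(0,y+\ta)$ on the torus. Let $\fg(\ta)$ be the Lie algebra for the direction of $k_1+\ta k_2$. We identify it with $\fg$ as a vector space, smoothly in $\ta$.

Choose $Z_*\in\ftt$ at which the roots take distinct nonzero values. By Lemma \ref{lem:loop}, $Z_*(y)$ is smooth and periodic. For $Z\in\fg(\ta)$ near $Z_*(y)$, and for $\be$ a root or zero, let $\pi^\be(Z)$ be the Riesz projection of $\ad Z$ for the eigenvalues near $i\be(Z_*)$. Generalized eigenvalues add under brackets, so $[\ran\pi^0,\ran\pi^\be]\subset\ran\pi^\be$. Consequently
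\begin{equation}\label{same}
\pi^\be(Z')=\pi^\be(Z)\quad\text{if $Z'\in\ran\pi^0(Z)$ is close to $Z$.}
\end{equation}

With a small parameter $V\in\fg$, consider the equation
\[
\big(1-\pi^0(Z+V)\big)\Ad M_z(y)Z=0,\qquad Z\in Z_*(y)+\fm(M(y)).
\]
It is equivalent to its projection onto $\fm(M(y))$. For $z=0$ and $V=0$, its left side is $(1-\pi^0(Z))(\Ad M(y)-1)Z$. This vanishes at $Z_*(y)$, and its differential there is $\Ad M(y)-1$, which is invertible on $\fm(M(y))$. The implicit function theorem gives a smooth solution $Z=\Phi(y,z,V)$, periodic in $y$. Define
\[
Z_0(y)=Z_*(y),\qquad Z_{j+1}(y)=\Phi\big(y,z,Z_j(y+\ta)-Z_j(y)\big).
\]
By induction, $Z_{j+1}-Z_j=O(\ta^j)$ together with all $y$-derivatives. Fix an integer $m>s+2$. Then
\[
\big(1-\pi^0(Z_m(y+\ta))\big)\Ad M_z(y)Z_m(y)=O(\ta^m).
\]
Set $\pi_z(y)=\pi^\al(Z_m(y))$. Since $\Ad M_z(y)$ is an automorphism of $\fg(\ta)$, \eqref{same} yields
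\begin{equation}\label{inv}
\Ad M_z(y)\,\pi_z(y)=\pi_z(y+\ta)\Ad M_z(y)+O(\ta^m).
\end{equation}
For $\ta=0$, uniqueness shows that $Z_m(y)$ is the point where $Z_*(y)+\fm(M(y))$ meets $\fz(M_z(y))$. In that case $\ran\pi_z(y)$ is exactly the root space of $M_z(y)$ which continues that of $\al$.

\smallskip\noindent
\emph{Step 4: resonance.}
Choose frames of the complex bundle $\ran\pi_z(y)$ which are smooth in $(y,z)$ and periodic in $y$. Let $L_z(y)$ be the matrix of
\[
\pi_z(y+\ta)\Ad M_z(y):\ran\pi_z(y)\to\ran\pi_z(y+\ta).
\]
At $z=0$, we have $\pd_\tau\arg\det L_z(y)=\dim\fg^\al\cdot\pd_\tau\vt(y)$.

Take $\ta=1/J$ with $J$ a large integer. The tilted line through the origin closes after $J$ turns. Set
\[
\Ml=M_z((J-1)\ta)\cdots M_z(0),\qquad \mathcal L=L_z((J-1)\ta)\cdots L_z(0).
\]
All partial products of the $M_z$ are bounded by $C_0$. By \eqref{inv}, $\Ad\Ml=\mathcal L+O(\ta^{m-1})$ on $\ran\pi_z(0)$. A Riemann sum gives
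\[
\pd_\tau\arg\det\mathcal L=J\big(\dim\fg^\al\cdot\pd_\tau\cj\vt|_{\tau=0}+o(1)\big)
\]
uniformly for $|\tau|\le J^{-1/2}$. By \eqref{tune}, the argument of $\det\mathcal L$ changes by an amount of order $J^{1/2}$ on this interval. Hence, for some such $\tau$, the matrix $\mathcal L$ has a positive eigenvalue $\mu$.

Let $X_J\in\ran\pi_z(0)$ be a corresponding unit eigenvector. The positive and negative powers of $\Ad\Ml$ are uniformly bounded, so $|(\mu-\Ad\Ml)^{-1}|\les|\mu-1|^{-1}$ if $\mu\ne1$. Thus $\mu=1+O(\ta^{m-1})$, and $Y_J:=\Re X_J$ satisfies
\begin{equation}\label{fix}
\Ad\Ml^{-j}Y_J=Y_J+O(j\ta^{m-1})\qquad(j\ge0).
\end{equation}

We now perturb the datum on the first turn only. Let $\eps=\ta^{s+1}$. By \eqref{good}, there are fixed variations $\psi_l$, supported in $0<r<1$ and near $y=0$, which move $M_z(0)$ submersively in its group, uniformly for small $z$. So adding $\sum_l c_l\psi_l$, with suitable $c_l=O(\eps)$, changes $M_z(0)$ into $M_z(0)e^{\eps Y_J}$. Multiply this variation by $\chi_0((y-r\ta)/\ta)$, where $\chi_0\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. Its effect on the first turn is unchanged, and it now vanishes near the other turns. Its $H^s$-norm is $O(\eps\ta^{-s})=o(1)$.

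The new datum lies in $\Bl$ and has monodromy $\Ml e^{\eps Y_J}$, so the powers of this matrix are bounded by $C_0$. Given $\s>0$, let $k=\lfloor\s/\eps\rfloor$. By \eqref{fix} and $m>s+2$,
\[
\Ml^{-k}(\Ml e^{\eps Y_J})^k=e^{\eps\Ad\Ml^{-(k-1)}Y_J}\cdots e^{\eps\Ad\Ml^{-1}Y_J}e^{\eps Y_J}=e^{\s Y_J}+o(1).
\]
The same argument applies to $-Y_J$. Along a subsequence, $X_J$ converges to a unit vector $X\in\fg^\al$, and we obtain
\[
|e^{\s\Re X}|\le C_0^2\qquad(\s\in\R).
\]
This holds for every root. By \eqref{tbd} and Lemma \ref{lem:bdd}, $G$ is bounded in terms of $C_0$ and $n$.
\end{proof}

\subsection{On the circle}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
The first assertion follows from Proposition \ref{prop:sym} and Theorem \ref{thm:gen}\,(a). Suppose that \eqref{M} fails. By Lemma \ref{lem:sub}, the interior $S^\circ$ of $S_1$ in $G=G_1$ is a nonempty semigroup.

We claim that $S^\circ$ contains a non-elliptic element. Otherwise $S^\circ\subset\Ol$, and we can choose a regular $g\in S^\circ$. Let $X$ be an eigenvector of $\Ad g$ in a root space. For a suitable small $Z\in\fz(g)$, the eigenvalue of $\Ad(ge^Z)$ on $X$ is a root of unity. Then $\Re X\in\fz(g')$ for some power $g'\in S^\circ$ of $ge^Z$, so $e^{\R\Re X}$ is bounded. By Lemma \ref{lem:bdd}, $G$ is bounded. Since $S_{\pm1}\subset G$, this gives \eqref{M}, a contradiction.

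Fix a non-elliptic $g\in S^\circ$. By the Jordan normal form, there is $\om\in\{\pm1\}$ such that $\liminf_{k\to\infty}|g^{\om k}v|/k>0$ for all $v$ outside a proper subspace. Using packets with this $\om$ and with $x_0=0$, set
\[
\phi_1=\sum_{j\ge j_0}j^{-2}N_j^{-s}\varphi_{N_j}(0)v_j,\qquad N_j=2^{j^3},
\]
where $v_j$ runs periodically through the standard basis of $\C^n$. We regard $\phi_1$ as a compactly supported element of $H^s(\R)$. The transport $g_\eta$ of $\eta\phi_1$ along the line tends to $I$ in $G$ as $\eta\to0$. Fix $\eta>0$ so small that $gg_\eta^{-1}\in S^\circ$. Then $gg_\eta^{-1}$ is the transport of some $\phi_2\in C_c^\infty(\R)$.

For large $L$, let $\phi$ consist of $\eta\phi_1$ and a translate of $\phi_2$, placed on disjoint arcs of $\R/L\Z$. Then $P_\phi(0,L)$ is conjugate to $g$. Hence some basis vector $v$ satisfies $|P_\phi(0,kL\om)v|\gtrsim k$ for large $k$. Choose $\lambda$ with $\Lambda v=\lambda v$. Packets with different $N_j$ are almost orthogonal, by integration by parts, so
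\[
a_{N_j}[\phi]=\eta j^{-2}v+O(N_j^{-1})\qquad\text{whenever }v_j=v .
\]
Take $r=kL$ with $k=\lfloor c'\log N_j\rfloor$ and $c'>0$ small. The left side of \eqref{nec} is then at least of order $j$, while the right side stays bounded. Thus $\phi$ admits no solution.
\end{proof}

\subsection{A system without rotation covariance}

\begin{proof}[Proof of Theorem \ref{thm:gen}\,(c)]
For $\xi\in\R^2$, let
\begin{equation}\label{Bxi}
B(\xi)=\xi_1B_1+\xi_2B_2=
\begin{pmatrix}0&\xi_1+\xi_2&\xi_2\\ \xi_1-\xi_2&0&0\\ 2\xi_2&0&0\end{pmatrix}.
\end{equation}
We consider the following system for $(z,v)\in\C\times\C^3$:
\begin{equation}\label{ex}
\dt z=i\Delta z,\qquad
\dt v=i\Delta v+(\Re z)\pd_3v+(\Im z)(B_1\pd_1+B_2\pd_2)v .
\end{equation}
Its transports have the form $\diag(1,e^{i\s}e^{iB(\xi)})$ with $\s\in\R$ and $\xi\in\R^2$. Since $B(\xi)^3=|\xi|^2B(\xi)$, they are uniformly bounded, so \eqref{M} holds. The instability will come from rays which are refracted by the term $(\Re z)\pd_3v$.

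Set $R(\xi)=e^{i\pi B(\xi)/|\xi|}=I-2B(\xi)^2/|\xi|^2$. If $\gamma$ is the angle between $\xi$ and $\xi'$, a computation gives
\[
\tr R(\xi)R(\xi')=4\cos2\gamma-1 .
\]
For $\xi=(\frac13,1)$ and $\xi'=(3,1)$, we have $\cos2\gamma=-\frac7{25}$. The product is block diagonal, with blocks $1$ and a $2\times2$ matrix of determinant $1$ and trace less than $-2$. It thus has an eigenvalue of modulus greater than $1$.

Choose a smooth positive function $b(x_1)$ on $\T$, with mean $1$, which equals $\frac13$ and $3$ on two disjoint intervals. Choose a smooth real $f(x_1)$, supported in these intervals, such that the integral of $f\sqrt{1+b^2}/(2b)$ over each of them is $\pi$. Let $z(t,x_1)$ be the free solution with $z(0)=b^2+if$. For an integer $N$, the substitution
\[
v=e^{i(Nx_2+N^2x_3)-i(N^2+N^4)t}w(t,x_1)
\]
leads to
\begin{equation}\label{red}
\dt w=i\pd_1^2w+iN^2(\Re z)w+(\Im z)(B_1\pd_1+iNB_2)w .
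\end{equation}
As $B_1$ is real and symmetric, \eqref{red} is well-posed in $L^2(\T)$, and its propagator from $t'$ to $t$ has norm at most $e^{CN|t-t'|}$.

Let $\Psi'=b$, so that $e^{iN\Psi}$ is periodic. Let $a(\s,x_1)$ be a smooth solution of
\[
\pd_\s a+2b\pd_1a+b'a=i\s\big(\Re\dt z(0)\big)a+ifB(b,1)a .
\]
For bounded $\s=Nt$, the function $e^{iN\Psi}a(Nt)$ solves \eqref{red} up to an error $O(1)$ in $L^2$. Hence the solution $w_N$ with datum $e^{iN\Psi}a(0)$ satisfies
\[
\|w_N(\s/N)\|_{L^2}\to\|a(\s)\|_{L^2}\qquad(N\to\infty)
\]
for each fixed $\s$. Along a characteristic which starts in a suitable gap between the two intervals, each full turn multiplies $a$ by $R(\xi)R(\xi')$ and by a number of modulus one. We can therefore choose $a(0)$ such that $\|a(\s)\|_{L^2}$ is unbounded.

It follows that there are increasing integers $N_j$ and times $t_j\to0$ with $\|w_{N_j}(t_j)\|_{L^2}\ge j^3$. The function
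\[
v_0=\sum_{j\ge1}j^{-2}N_j^{-2s}e^{i(N_jx_2+N_j^2x_3)}w_{N_j}(0,x_1)
\]
belongs to $H^s(\T^d)$. Suppose that \eqref{ex} has a solution with data $(z(0),v_0)$. Its Fourier coefficients in $(x_2,\dots,x_d)$ are determined by \eqref{red}. Thus $\|v(t_j)\|_{H^s}\gtrsim j$, which contradicts $v\in C([0,T];H^s)$.
\end{proof}

\end{document}
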